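\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}^{d-1}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\mla}{mla}
\DeclareMathOperator{\msc}{msc}

\title{Variational limits of treewidth and layout problems on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
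We prove laws of large numbers for the treewidth, pathwidth, cutwidth, minimum linear arrangement and minimum sum cut of random geometric graphs. They hold in every dimension $d\ge2$ and throughout the supercritical phase, including bounded average degree. They also hold for $k$-NN graphs with $\log n\ll k\ll n$ and for grids. The limits are values of variational problems for a perimeter functional. In particular, the graph on $n$ uniform points of the unit cube with radius $r\to0$ has treewidth $(1+o(1))nr$ whenever $nr^d\to\infty$, and the $N\times N\times N$ grid has treewidth $(3/4+o(1))N^2$.
\end{abstract}

\maketitle

\noindent\textbf{\textit{Keywords---}} random geometric graph, treewidth, cutwidth, linear arrangement, Gamma-convergence, min-max.

\section{Introduction}

The subject of this paper is the cost of the best vertex ordering, or the best tree decomposition, of a graph built on a large random point cloud. For the travelling salesman problem, Beardwood, Halton and Hammersley \cite{BHH} showed that the rescaled optimal cost converges to a constant. We prove the corresponding statement for five standard width and layout parameters, and we identify the constants.

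As an illustration, sample $n$ uniform points in a domain $D\subset\R^d$ and join those at distance at most $r$. Order the points, and let $A_i$ consist of the first $i$ of them. The \emph{cutwidth} is
\[ \cw=\min_{\text{orderings}}\ \max_i\ \#\{\text{edges leaving }A_i\}. \]
An ordering resembles a family of sets $E_t$ growing continuously from $\emptyset$ to $D$, and the number of edges leaving a set resembles its perimeter. This suggests that $\cw/(n^2r^{d+1})$ converges to a multiple of
\[ \inf_{(E_t)}\ \sup_t\ \operatorname{Area}(\partial E_t\cap D), \]
a width of the kind used in the min-max theory of minimal surfaces. We show that it does as soon as the average degree has a limit, finite or infinite, above the percolation threshold.

The existence of such limits has been open since the work of D\'iaz, Penrose, Petit and Serna. They obtained laws of large numbers in the \emph{subcritical} phase \cite{DPPS1}, where the graph falls into small pieces. In the supercritical phase Penrose \cite{Pen00} found the orders of growth. For the unit square with the maximum norm and $nr^2\gg\log n$, the bounds of \cite{DPPS2} are asymptotically sharp for bandwidth and pathwidth, and within constant factors for the other ordering problems. M\"uller and Penrose \cite{MuP} proved convergence for minimum bisection when $nr^d\gg\log n$, and pointed to the problems of \cite{Pen00} as candidates for similar theorems. For the treewidth in the plane, the order of growth is due to Mitsche and Perarnau \cite{MiP} for large degree and to Li and M\"uller \cite{LM} in the whole supercritical phase. We are not aware of an earlier determination of the leading constant, either there or for the three-dimensional grid, whose pathwidth is known exactly \cite{OS}.

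Our starting point is the approach of Garc\'ia Trillos \cite{GT} to Cheeger cuts of $k$-NN graphs, which builds on \cite{GTS}. The cut functional is shown to $\Gamma$-converge to a weighted perimeter, by covering the reduced boundary of a set with small regions in which the graph is nearly homogeneous. We use this localization for edge boundaries and for vertex boundaries. It also shows that a separator between three sets can save nothing by touching all three at once, which gives the sharp lower bound for treewidth.

The main obstacle is that $\Gamma$-convergence controls minima and not min-max values. It provides good approximations of finitely many sets, whereas an ordering has $n$ initial segments, all of which must be good. We fill the gaps by an interpolation lemma on the graph. For treewidth we combine that lemma with the bramble duality of Seymour and Thomas \cite{ST}, which removes the need to approximate different separators consistently.

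We close with the origins of the other tools. Interpolation between nearby sets is a basic step of Almgren--Pitts theory \cite{Pitts}, and passing through a minimizer between two nested sets is a device found in \cite{CL}. Min-max values of another approximation of perimeter, the Allen--Cahn energy, are studied in \cite{Gua}. The use of small cells in place of transport maps follows \cite{MuP}. At bounded degree our surface tensions are versions of Kesten's flow constant \cite{Kes}. There we adapt the renormalization of cutsets of Zhang \cite{Zh} and Gold \cite{Gold}, and its use for comparing nearby parameters in \cite{RT}. Related continuum limits appear in \cite{CT,BP}.

\subsection{Outline}
Section \ref{sec:setup} contains the models, the results, explicit examples and the facts we quote. In Section \ref{sec:proofs} we first derive the convergence of widths from three properties of the cut functionals, and then verify these properties. Two lattice lemmas are proved in the Appendix.

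\section{Set-up and main results}\label{sec:setup}

Let $d\ge2$. Let $D\subset\R^d$ be a bounded connected open set with Lipschitz boundary and volume $1$, and let $\rho$ be a probability density that is continuous and positive on $\overline D$. Write $\alpha_d$ for the volume of the unit ball and
\[ \gamma_d:=\int_{|z|\le1}(z_1)_+\,dz=\frac{\alpha_{d-1}}{d+1}. \]
Let $\PP_\lambda$ be a Poisson process of intensity $\lambda$ on $\R^d$, with points joined at distance at most $1$. Denote its critical intensity by $\lambda_c$, and the probability that a typical point lies in an infinite component by $\theta(\lambda)$.

We consider four sequences of graphs $G_n$. Each has a vertex set $X_n\subset D$ of size $n$ and a length scale $r=r_n\to0$.
\begin{enumerate}
\item[(a)] The points are i.i.d.\ uniform and joined at distance at most $r$, with $nr^d\to\lambda\in(\lambda_c,\infty)$.
\item[(b)] The points are i.i.d.\ with density $\rho$ and joined at distance at most $r$, with $nr^d\to\infty$.
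\item[(c)] The points are i.i.d.\ with density $\rho$, and each is joined to its $k$ nearest neighbors, with $\log n\ll k\ll n$. Here $r:=(k/(\alpha_dn))^{1/d}$.
\item[(d)] $X_n=D\cap r\Z^d$ with nearest neighbor edges, where $1/r$ runs through the integers.
\end{enumerate}

\subsection{Widths of graphs and widths in the continuum}
A \emph{cut edge} of a vertex set $A$ is a pair $(x,y)$ of adjacent vertices with $x\in A$ and $y\notin A$. The set of all such $y$ is $\partial A$. Let $b_e(A;\Omega)$ count the cut edges with $y\in\Omega$, and let $b_v(A;\Omega):=|\partial A\cap\Omega|$. We omit $\Omega$ when it is the whole space. Both $b_e$ and $b_v$ are submodular in $A$. With minima taken over orderings, whose initial segments are $A_1,\dots,A_n$, put
\begin{align*}
\cw&:=\min\max_i b_e(A_i), & \mla&:=\min\sum_i b_e(A_i),\\
\pw&:=\min\max_i b_v(A_i), & \msc&:=\min\sum_i b_v(A_i).
\end{align*}
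These are the cutwidth, the minimum linear arrangement, the vertex separation number (which equals the pathwidth \cite{Kin}) and the minimum sum cut. A \emph{tree decomposition} assigns a bag of vertices to each node of a tree, so that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The treewidth $\tw$ is the least possible size of the largest bag, minus one.

Let $\varphi(x,\nu)$ be continuous on $\overline D\times\R^d$ and a norm in $\nu$. Let $m$ be a measure on $D$ with density bounded above and below by positive constants. For a set $E$ of finite perimeter in $D$, with reduced boundary $\partial^*E$ and normal $\nu_E$, define
\[ P(E;\Omega):=\int_{\partial^*E\cap D\cap\Omega}\varphi(x,\nu_E)\,d\Ha,\qquad P(E):=P(E;D). \]
For other sets $P(E):=\infty$. For a partition $\EE=(E_i)$ of $D$, let $P(\EE):=\frac12\sum_iP(E_i)$. Subsets of $D$ are identified up to null sets.

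\begin{definition}
A \emph{sweepout} is an increasing family $(E_t)_{0\le t\le m(D)}$ with $m(E_t)=t$. Taking infima over sweepouts, set
\[ \W_\infty(P):=\inf\sup_tP(E_t),\qquad \W_1(P):=\inf\int_0^{m(D)}P(E_t)\,dt. \]
A \emph{$\delta$-dissection} is a finite tree of maximum degree at most three, together with a partition of $D$ into sets $D_s$ of finite perimeter indexed by its nodes. We require $m(D_s)\le\delta$ for all $s$, and $D_s=\emptyset$ if $s$ has degree three. Deleting an edge, or a node of degree three, induces a partition $\EE$ of $D$ into two or three sets. The \emph{cost} of the dissection is the largest of the resulting values $P(\EE)$. Set
\[ \T(P):=\lim_{\delta\downarrow0}\ \inf\{\text{cost of a $\delta$-dissection}\}. \]
\end{definition}

Let $\mathsf h:=\inf P(E)/m(E)$, over $0<m(E)\le m(D)/2$, be the Cheeger constant. It is positive by the relative isoperimetric inequality. We have
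\begin{equation}\label{cheeger}
\tfrac12\mathsf h\,m(D)\le\T(P)\le\W_\infty(P)<\infty,\qquad \tfrac14\mathsf h\,m(D)^2\le\W_1(P)<\infty.
\end{equation}
For the first inequality, orient each edge of a dissection towards a side with at least half of the mass. The branches $E_i$ at a sink have at most half of the mass, so the cost is at least $\frac12\sum_iP(E_i)\ge\frac12\mathsf h(m(D)-\delta)$. The second holds because a sweepout yields dissections whose trees are paths. The lower bound on $\W_1$ follows by integration, and sweeping by half-spaces gives finiteness.

\subsection{Main results}
Let $P_v$ and $P_e$ be the perimeters with the following integrands, and let $m$ be as shown.
\[
\begin{array}{c|ccc}
 & \varphi_v & \varphi_e & dm/dx\\ \hline
\text{(a)} & \tau_v(\lambda)|\nu| & \tau_e(\lambda)|\nu| & \theta(\lambda)\\
\text{(b)} & \rho|\nu| & \gamma_d\rho^2|\nu| & \rho\\
\text{(c)} & \rho^{1-1/d}|\nu| & \gamma_d\rho^{1-1/d}|\nu| & \rho\\
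\text{(d)} & \|\nu\|_\infty & \|\nu\|_1 & 1
\end{array}
\]
The constants $\tau_v(\lambda),\tau_e(\lambda)\in(0,\infty)$ depend only on $d$ and $\lambda$. They are defined in Section \ref{sec:limsup}.

\begin{theorem}\label{main}
In each of the models (a)--(d), the following limits hold in probability:
\[ \frac{\tw(G_n)}{nr}\to\T(P_v),\qquad \frac{\pw(G_n)}{nr}\to\W_\infty(P_v),\qquad \frac{\msc(G_n)}{n^2r}\to\W_1(P_v), \]
\[ \frac{\cw(G_n)}{n^2r^{d+1}}\to\W_\infty(P_e),\qquad \frac{\mla(G_n)}{n^3r^{d+1}}\to\W_1(P_e). \]
All five limits are positive and finite.
\end{theorem}

This follows from Theorems \ref{abstract} and \ref{models} below. We treat the two kinds of boundary together, and write
\[ (b,P,j)=(b_v,P_v,1)\ \text{ or }\ (b_e,P_e,2),\qquad a_n:=(nr^d)^jr^{1-d},\qquad F_n:=b/a_n. \]
Note that $a_n\to\infty$, and that $a_n=o(n)$ in the vertex case.

In model (a), let $Y_n$ be the union of the components of Euclidean diameter at least $\sqrt r$. In the other models let $Y_n:=X_n$. For $A_n\subset Y_n$ we write $A_n\to E$ if $\frac1n\sum_{x\in A_n}\delta_x$ converges weakly to $m|_E$. This is the analogue for sets of the $TL^1$ convergence of \cite{GTS}. Consider the following properties.

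\begin{enumerate}
\item[(H1)] \emph{Compactness and liminf inequality.} $Y_n\to D$. If $A_n\subset Y_n$ and $F_n(A_n)$ is bounded along a subsequence, then along a further subsequence $A_n\to E$ and the measures $F_n(A_n;\cdot)$ converge weakly to some $\kappa$. Here $E$ has finite perimeter and $\kappa\ge P(E;\cdot)$.
\item[(H2)] \emph{Limsup inequality.} In the edge case, every $E$ of finite perimeter admits $A_n\to E$ with $\limsup F_n(A_n)\le P(E)$. In the vertex case, every partition $\EE=(E_1,E_2,E_3)$ with $P(\EE)<\infty$ admits disjoint sets $A_n^i\to E_i$, with no edges between them, such that $\limsup|Y_n\setminus\bigcup_iA_n^i|/a_n\le P(\EE)$.
\item[(H3)] \emph{Small sets have small width.} For every $\eps>0$ there is $\delta>0$ such that, for large $n$, every $Z\subset X_n$ with $|Z\cap Y_n|\le\delta n$ can be ordered as follows. For each initial segment $J$, the edges between $J$ and $Z\setminus J$ number at most $\eps a_n$ in the edge case, and have at most $\eps a_n$ endpoints in the vertex case.
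\end{enumerate}

\begin{theorem}[Convergence of widths]\label{abstract}
If a deterministic sequence of graphs satisfies (H1)--(H3) for one kind of boundary, then the corresponding limits of Theorem \ref{main} hold.
\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{models}
Each of the models (a)--(d) can be realized on one probability space so that every subsequence has a further subsequence along which, almost surely, (H1)--(H3) hold for both kinds of boundary.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{abstract} also shows that optimal orderings converge, along subsequences, to optimal sweepouts. We do not treat the critical case $\lambda=\lambda_c$. Nor do we treat bandwidth, which is not defined through the boundary sizes of initial segments.
\end{remark}

\subsection{Examples with explicit limits}

\begin{example}[Uniform points in a cube]
Let $D=(0,1)^d$ and $\rho\equiv1$. Hadwiger's inequality \cite{Had} says that a set of volume $v$ has Euclidean perimeter at least $4v(1-v)$ in $D$. Hence $\mathsf h\ge2$ for this perimeter. Sweeping parallel to a face and using \eqref{cheeger} gives $\T=\W_\infty=1$. In models (b) and (c), therefore,
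\[ \tw(G_n)\sim\pw(G_n)\sim nr,\qquad \cw(G_n)\sim\gamma_dn^2r^{d+1}. \]
In model (a) we get $\tw(G_n)\sim\pw(G_n)\sim\tau_v(\lambda)nr$ and $\cw(G_n)\sim\tau_e(\lambda)n^2r^{d+1}$.
\end{example}

\begin{example}[Grids]
Let $f_d$ be the density, and $\Psi_d$ the distribution function, of a sum of $d$ independent uniform variables on $[0,1]$. For fixed $d\ge2$,
\[ \tw(\{1,\dots,N\}^d)=(f_d(d/2)+o(1))N^{d-1}. \]
The constant is $3/4$ for $d=3$ and $2/3$ for $d=4$.

To prove this, take model (d) with $D=(0,1)^d$. The set $\{\sum x_i<t\}$ has $P_v=f_d(t)$, so $\W_\infty\le f_d(d/2)$. By Bollob\'as and Leader \cite{BL}, among subsets of the grid of a given size, $b_v$ is minimized by a set $I$ made of all levels $\{\sum x_i=l\}$ with $l<l_0$ and part of level $l_0$. Suppose that $l_0$ is not the lowest level. Then $\partial I$ contains the rest of level $l_0$. It also contains $x+e_1$ for each $x\in I$ of level $l_0$ with $x_1<N$. So $|\partial I|$ is at least the size of level $l_0$ minus $N^{d-2}$.

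By (H2) and a Riemann sum, $P_v(E)\ge f_d(\Psi_d^{-1}(|E|))$ for $0<|E|<1$. The function $f_d\circ\Psi_d^{-1}$ is concave, because $f_d$ is log-concave. Thus $\mathsf h\ge2f_d(d/2)$, and \eqref{cheeger} gives $\T=f_d(d/2)$.
\end{example}

\subsection{Preliminaries}\label{sec:prelim}
Suppose that $Y_n\to D$. Then $A_n\to E$ if and only if, for every $\eps>0$, there is a set $V$ with Lebesgue-null boundary such that $m(E\triangle V)<\eps$ and $\limsup|A_n\triangle(V\cap Y_n)|/n<\eps$. In particular, this convergence commutes with unions, intersections and complements.

We use two facts about partitions into finitely many sets of finite perimeter. First, $\Ha$-almost every point of $D\cap\bigcup_i\partial^*E_i$ lies on exactly two of the reduced boundaries, with opposite normals \cite[Section 4.4]{AFP}. Applying (H1) to each $A_n^i$, and comparing with a weak limit of $a_n^{-1}\sum_{x\in S_n}\delta_x$, we obtain in the vertex case
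\begin{equation}\label{multi}
A_n^i\to E_i\ \text{ and }\ \partial A_n^i\subset S_n\ \text{ for all }i\quad\Longrightarrow\quad\liminf|S_n|/a_n\ge P(\EE).
\end{equation}
Second, by \cite{BCG}, such a partition extends to a ball containing $\overline D$ with no interface on $\partial D$, and the extension is an $L^1$ limit of polyhedral partitions with converging interface area. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} the values of $P$ converge too. After small generic translations, the polyhedral interfaces meet $\partial D$ in $\Ha$-null sets.

A \emph{bramble} is a family of connected vertex sets, any two of which intersect or are joined by an edge. By \cite{ST}, every graph $G$ has a bramble such that any set of at most $\tw(G)$ vertices misses some member.

From continuum percolation we need the continuity of $\theta$ on $(\lambda_c,\infty)$ and the following fact \cite{PP}, \cite[Chapters 9 and 10]{Pen03}.
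\begin{enumerate}
\item[(U)] Let $\lambda>\lambda_c$. With probability tending to one as $s\to\infty$, the graph on $\PP_\lambda\cap[0,s]^d$ has a component of diameter at least $s-2$ and no other component of diameter at least $s/20$.
\end{enumerate}

Finally, set $g:=1$ in model (b) and $g:=\rho^{-1/d}$ in model (c). As in \cite{GT}, $rg(x)$ is the local connection radius. More precisely, for each $\eps>0$ the following holds with probability tending to one.
\begin{enumerate}
\item[(R)] Vertices with $|x-y|\le(1-\eps)rg(x)$ are adjacent. All edges have length at most $C_1r$, with $C_1$ independent of $\eps$. If $\operatorname{dist}(x,\partial D)\ge\eps$, the edges at $x$ have length at most $(1+\eps)rg(x)$.
\end{enumerate}
In (c) this follows from Chernoff's bound for the balls centered at the $n$ points, since $k\gg\log n$, the density is uniformly continuous, and $D$ satisfies a cone condition.

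\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{abstract}}
The auxiliary result behind all the upper bounds is the following.

\begin{lemma}[Interpolation]\label{interp}
Assume (H3). For every $\eps>0$ there is $\delta>0$ such that the following holds for each $K$ and all large $n$. Suppose that $A\subset B\subset Y_n$, $|B\setminus A|\le2\delta n$ and $F_n(A),F_n(B)\le K$. Then one can pass from $A$ to $B$, adding one vertex at a time, through sets with $F_n\le\max\{F_n(A),F_n(B)\}+\eps$.
\end{lemma}

\begin{proof}
Let $A^*$ minimize $b$ among the sets between $A$ and $B$. Let $(V,V')$ be either $(A,A^*)$ or $(A^*,B)$. For any partition $V'\setminus V=Z_1\cup Z_2$, direct counting gives
\[ b(V\cup Z_1)+b(V\cup Z_2)=b(V)+b(V')+I. \]
In the edge case, $I$ is twice the number of edges between $Z_1$ and $Z_2$. In the vertex case, $I=|(N[Z_1]\cap N[Z_2])\setminus N[V]|$, where $N[Z]:=Z\cup\partial Z$. Since $b(V\cup Z_2)\ge b(A^*)$,
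\[ b(V\cup Z_1)\le\max\{b(A),b(B)\}+I. \]
Apply (H3), with $\eps/2$, to $Z=V'\setminus V$ in the edge case and to $Z=(V'\setminus V)\cup\partial V'$ in the vertex case. In the latter case $|Z|\le2\delta n+Ka_n\le3\delta n$ for large $n$. Let $Z_1=J\cap(V'\setminus V)$, where $J$ runs through the initial segments of $Z$. In the vertex case, each vertex counted by $I$ is an endpoint of an edge between $J$ and $Z\setminus J$. So in both cases $I\le\eps a_n$ if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
No edge leaves $Y_n$, and by (H3) the graph on $X_n\setminus Y_n$ has an ordering with all boundaries $o(a_n)$. Since also $\tw\le\pw$, we may replace $G_n$ by the graph on $Y_n$. In the lower bounds we pass to a subsequence along which the rescaled cost converges to its lower limit, which we may assume finite.

\textbf{Step 1: lower bounds for orderings.}
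Let $A_n(t)$ consist of the first $\lfloor tn\rfloor$ vertices of an optimal ordering, or of all of them if there are fewer. The measures $\frac1n\sum_{x\in A_n(t)}\delta_x$ increase with $t$ and are $1$-Lipschitz in $t$ in total variation, up to $1/n$. Along a subsequence they converge, for every $t\in[0,m(D)]$, to a measure $m_t$ of mass $t$.

If $\liminf F_n(A_n(t))$ is finite, (H1) gives $m_t=m|_{E_t}$ with $P(E_t)\le\liminf F_n(A_n(t))$. This applies to all $t$ for $\cw$ and $\pw$. For $\mla$ and $\msc$ it applies to almost all $t$ by Fatou's lemma, and the remaining $m_t$ have the form $m|_{E_t}$ by continuity. Thus $(E_t)$ is a sweepout. Taking the supremum in $t$, or integrating and using Fatou's lemma, gives the lower bounds.

\textbf{Step 2: upper bounds for orderings.}
Fix $\eps$, take $\delta$ from Lemma \ref{interp}, and let $(E_t)$ be a sweepout of finite cost. Extend it by $\emptyset$ and $D$ to $t\in\R$, and put $p(t):=P(E_t)$. Let $t_i=s+ih$ with $0<s<h\le\delta$, chosen so that all $p(t_i)$ are finite.

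By (H1) and (H2) there are $A_n^i\to E_{t_i}$ with $F_n(A_n^i)\to p(t_i)$. In the vertex case we use the partition $(E_{t_i},D\setminus E_{t_i},\emptyset)$. We start with $\emptyset$ and end with $Y_n$. These sets can be made nested. Indeed, $A_n^i\cap A_n^{i+1}\to E_{t_i}$, so submodularity and (H1) give $\limsup F_n(A_n^i\cup A_n^{i+1})\le p(t_{i+1})$, and we may successively replace $A_n^{i+1}$ by this union.

Lemma \ref{interp} now gives an ordering. Its rescaled maximum cost is at most $\sup p+\eps+o(1)$. Its rescaled total cost is at most
\[ h\sum_i\max\{p(t_i),p(t_{i+1})\}+\eps+o(1). \]
The average over $s$ of the first term is $\int\max\{p(t),p(t+h)\}\,dt$. This tends to $\int p$ as $h\to0$, by continuity of translations in $L^1$. Both upper bounds follow.

\textbf{Step 3: lower bound for treewidth.}
Take an optimal tree decomposition. By adding leaves and duplicating bags, we may assume that the tree has maximum degree three and that each $x\in Y_n$ has its own leaf, with bag $\{x\}$. Give these leaves weight $1/n$ and all other nodes weight zero.

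Fix $\delta<m(D)$ and root the tree at an inner node. Repeatedly mark a deepest node whose remaining subtree has weight more than $\delta$, and discard that subtree. This marks at most $1/\delta$ nodes. Mark also the branch points of the subtree they span. For large $n$ the marked nodes have weight zero. Each component of unmarked nodes has weight at most $\delta$ and at most two marked neighbors. Contract each such component to a node. The resulting tree has bounded size, so it is constant along a subsequence. Its nodes of degree three are marked, and each of its edges has a marked end.

Consider a marked node with bag $S_n$. For each branch $i$ at this node, let $A_n^i$ be the set of vertices outside $S_n$ whose leaf lies in that branch. Then $\partial A_n^i\subset S_n$ and $|S_n|=O(a_n)=o(n)$. By (H1), along a subsequence, these sets converge to a partition $\EE$ of $D$. By \eqref{multi} and (H1), both $P(\EE)$ and each $P(E_i)$ are at most $\lim\tw(G_n)/a_n$.

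Up to $o(n)$ points, the vertices whose leaves lie in a contracted node $s$ form an intersection of at most two sets of the form $A_n^i$. So they converge to a set $D_s$ of finite perimeter with $m(D_s)\le\delta$. With $D_s=\emptyset$ at the marked nodes, we obtain a $\delta$-dissection of cost at most $\lim\tw(G_n)/a_n$. Now let $\delta\to0$.

\textbf{Step 4: upper bound for treewidth.}
Write $\T=\T(P)$, and suppose that $\tw(G_n)\ge(\T+3\eps)a_n$ for infinitely many $n$. For these $n$ take a bramble as in Section \ref{sec:prelim}, and call a vertex set \emph{big} if it contains a member. Let $\delta$ be given by Lemma \ref{interp}. We claim that, for large $n$,
\begin{equation}\label{stable}
F_n(A),F_n(B)\le\T+\eps\ \text{ and }\ |A\triangle B|\le2\delta n\quad\Longrightarrow\quad(A\text{ is big}\iff B\text{ is big}).
\end{equation}
By submodularity, one of $A\cap B$ and $A\cup B$ has $F_n\le\T+\eps$. Lemma \ref{interp} joins this set to $A$ and to $B$ by single-vertex steps with $F_n\le\T+2\eps$. Consider a step from $V$ to $V'=V\cup\{x\}$. Some member of the bramble misses $\{x\}\cup\partial V'$. Being connected, it lies inside $V$ or outside $V'\cup\partial V'$. In the first case both $V$ and $V'$ are big. In the second case neither is, since members touch each other. This proves \eqref{stable}.

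Take a $\delta$-dissection of cost less than $\T+\eps$, and apply (H2) separately to each of its finitely many partitions. In each resulting family exactly one set is big: some member misses the separator, and members in different sets would not touch. Orient each edge of the tree towards its big side, and let $s$ be a sink.

If $s$ has degree three, the big set of its partition has the same limit as the non-big set of one of the three edges at $s$. If $s$ has degree two, the limits of the big set of one edge and the non-big set of the other differ by $D_s$. If $s$ is a leaf, the big set of its edge converges to $D_s$, while $\emptyset$ is not big. Since $m(D_s)\le\delta$, each case contradicts \eqref{stable}.
\end{proof}

\subsection{Proof that small sets have small width}\label{sec:small}
We now begin the proof of Theorem \ref{models}. It uses countably many events, each with probability tending to one. By the Borel--Cantelli lemma and a diagonal argument, every subsequence has a further one along which, almost surely, each of them eventually holds. We work along it. The sample may be coupled so that, with probability tending to one, it contains a Poisson process of slightly smaller intensity and is contained in one of slightly larger intensity.

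In all models the edges have length at most $C_1r$. Tile space by boxes of side $C_1r$. Let $N_z$ be the number of vertices in box $z$ and its neighbors, divided by $nr^d$. By the coupling, the $N_z$ are dominated by finitely dependent variables whose moments are bounded in $n$.

Fix $h>0$ and a cube of side $2h$ with corners in $h\Z^d$. A \emph{layer} is the set of boxes that meet this cube and have a given first coordinate. By the fourth moment inequality, a layer violates
\begin{equation}\label{layer}
\sum_{z\in\text{layer}}(1+N_z^4)\le C(h/r)^{d-1}
\end{equation}
with probability $O_h(r^{2(d-1)})$, where $C$ does not depend on $h$. There are $O_h(1/r)$ layers in the cubes meeting $D$, so we may assume \eqref{layer} for all of them. It has three consequences.
\begin{enumerate}
\item[(i)] Any set of vertices in a cube of side $h$, ordered by first coordinate, satisfies the conclusion of (H3) with $\eps=Ch^{d-1}$.
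\item[(ii)] $\sum_x\deg(x)^2\le Cn(nr^d)^2$.
\item[(iii)] Any $vr^{-d}$ boxes contain at most $Cn\sqrt v$ vertices.
\end{enumerate}

Let $Z\subset Y_n$ with $|Z|\le\delta n$, and take a randomly shifted tiling by cubes of side $h$. A point is within $C_1r$ of its walls with probability at most $Cr/h$. By (ii) and the Cauchy--Schwarz inequality, for some shift the edges inside $Z$ that cross a wall number at most $C\sqrt\delta\,a_n/h$ in the edge case. In the vertex case, for some shift they have at most $C\delta a_n/h$ endpoints. Order $Z$ cube by cube, using (i). This gives the bound $C(h^{d-1}+\sqrt\delta/h)a_n$. Vertices outside $Y_n$ are ordered component by component, again using (i). Choosing $h$ and then $\delta$ proves (H3).

Next we check that $Y_n\to D$, which is clear except in (a). There, put $L=1/r$ and couple all the $\PP_\lambda$ by attaching increasing marks to their points. Let $LX_n$ be the $n$ points of $LD$ with the smallest marks. For each small rational $\beta>0$ we may assume that
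\begin{equation}\label{sandwich}
\PP_{\lambda-\beta}\cap LD\subset LX_n\subset\PP_{\lambda+\beta}.
\end{equation}
Away from the boundary, $LY_n$ contains the points in infinite components of $\PP_{\lambda-\beta}$. For any fixed $K$, it is eventually contained in the components of $\PP_{\lambda+\beta}$ of diameter at least $K$. The ergodic theorem and the continuity of $\theta$ give $Y_n\to D$.

Finally, by (iii) and the criterion in Section \ref{sec:prelim}, in all models
\begin{equation}\label{boxes}
U_n\to E\text{ in }L^1(D)\quad\Longrightarrow\quad Y_n\cap U_n\to E,
\end{equation}
provided that $U_n$ is a union of cubes of a tiling whose mesh is comparable to $r$.

\subsection{Proof of the limsup inequality}\label{sec:limsup}
We first define the constants of model (a). Let $Q$ be a cube, and let $H$ be a half-space whose boundary bisects $Q$ parallel to a face. For a locally finite set $X$, joined at distance at most $1$, put
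\[ \Phi(X,Q):=\min\big\{b(A;Q):\ A\subset X,\ A\text{ agrees with }H\text{ within distance }2\text{ of }\R^d\setminus Q\big\}. \]
Restricting competitors shows that $\Phi$ is nondecreasing in $X$.

\begin{lemma}\label{flow}
Let $Q_s$ have side $s$, and let $\bar\tau(\lambda):=\inf_{s\ge5}s^{1-d}\,\mathbb E\Phi(\PP_\lambda,Q_s)$. Then $t^{1-d}\Phi(\PP_\lambda,Q_t)\to\bar\tau(\lambda)$ in $L^1$ as $t\to\infty$. The function $\bar\tau$ is nondecreasing and right-continuous.
\end{lemma}

\begin{proof}
Place $\lfloor t/s\rfloor^{d-1}$ disjoint cubes of side $s$ along the middle section of $Q_t$. Use their minimizers inside them and $H$ elsewhere. Then $\Phi(\PP_\lambda,Q_t)$ is at most a sum of finitely dependent copies of $\Phi(\PP_\lambda,Q_s)$, plus a term with mean $O(st^{d-2})$. By the law of large numbers, the positive part of $t^{1-d}\Phi(\PP_\lambda,Q_t)-\bar\tau(\lambda)$ tends to zero in $L^1$. The mean of this difference is nonnegative, so its negative part does too. Finally, $\bar\tau$ is an infimum of continuous nondecreasing functions.
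\end{proof}

We define $\tau_v(\lambda)$ and $\tau_e(\lambda)$ as the respective values of $\bar\tau(\lambda)/\lambda^j$. Their positivity is proved in Section \ref{sec:liminf}.

By Section \ref{sec:prelim}, separability and a diagonal argument, it suffices to prove (H2), up to an arbitrarily small error, for a fixed polyhedral partition whose interface meets $\partial D$ in a null set. We shall label each vertex by the index of a part. In the edge case there are two parts, and $A_n$ is the set of vertices of $Y_n$ with label $1$. In the vertex case, let $S_n$ be the set of vertices with a neighbor of smaller label, and let $A_n^i$ be the set of vertices of $Y_n\setminus S_n$ with label $i$. No edge joins two different sets $A_n^i$.

\emph{Models (b) and (c).} Label each vertex by the part containing it. By (R), away from $\partial D$ and from the boundaries of the faces, $S_n$ lies in a one-sided layer of thickness $(1+\eps)rg$ along the interface. The expected number of points in this layer is $(1+\eps+o(1))nr\int\rho g\,d\Ha$. The expected number of pairs across the interface at distance at most $(1+\eps)rg$ is
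\[ ((1+\eps)^{d+1}+o(1))\,n^2r^{d+1}\gamma_d\int\rho^2g^{d+1}\,d\Ha. \]
On the excluded part of the interface, whose area tends to zero with $\eps$, we use the radius $C_1r$. The variances of the two counts are $O(nr)$ and $O(n^2r^{d+1}+n^3r^{2d+1})$, which is $o(a_n^2)$ in each case. This proves (H2).

\emph{Model (d).} Use the same labels, giving points on the interface the smallest available one. A face with normal $\nu$ and area $a$ is crossed by $(|\nu_i|a+o(1))r^{1-d}$ lattice lines in direction $e_i$. Away from the boundary of the face, each of these lines carries one cut edge. If $|\nu_i|=\|\nu\|_\infty$, each also carries exactly one point of $S_n$ at that face. This gives the integrands $\|\nu\|_1$ and $\|\nu\|_\infty$.

\emph{Model (a).} Cover all but area $\eps$ of the interface by finitely many disjoint closed cubes $Q\subset D$, of total volume at most $\eps$. We choose each of them to be bisected by one face, parallel to a side, and to meet no other face. In each $LQ$, label the points by a minimizer for $\Phi(LX_n,LQ)$, where $H$ is the side with the smaller index. Elsewhere use the partition. By \eqref{sandwich}, Lemma \ref{flow} and the law of large numbers on the uncovered interface, the cost is at most
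\[ \big(\bar\tau(\lambda+\beta)\,\Ha(\text{interface}\cap D)+C\eps+o(1)\big)L^{d-1}. \]
Since $a_n\sim\lambda^jL^{d-1}$, letting $\beta,\eps\to0$ proves (H2).

\subsection{Proof of compactness and of the liminf inequality}\label{sec:liminf}
The difficulty is that the cloud has holes, through which a cut passes at no cost. Lemma \ref{regular} confines their effect to a set of boxes of surface order.

Let $\Omega$ be a bounded Lipschitz domain, let $L$ be large, and put $\ell:=L^{1/(2d)}$. Points of $L\Omega$ are joined at distance at most $1$. Fix $R\ge8$. For $z\in\Z^d$ let $B_z:=R(z+[0,1)^d)$, and let $B_z'$ and $B_z''$ be the concentric boxes of sides $3R$ and $5R$. Sites of $\Z^d$ are \emph{adjacent} if their distance in the maximum norm is one. Connectedness and distances of sites refer to this adjacency.

Let $X\subset L\Omega$ be finite, and let $Y$ be the union of its components of diameter at least $\sqrt L$. A point of $X$ is \emph{long} if a path joins it to a point at distance at least $R/4$. A site with $B_z''\subset L\Omega$ is \emph{good} if $B_z$ contains a long point and all long points of $B_z'$ are connected within $B_z''$. Otherwise such a site is \emph{bad}. This depends only on $X\cap B_z''$.

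\begin{lemma}\label{regular}
Suppose that at most half of the sites are bad in every connected set of at least $\ell$ sites. Let $A\subset X$ with $|\partial A|\le KL^{d-1}$, and let $X\subset X'\subset L\Omega$ with $X'$ finite. For large $L$ there are $\Sigma\subset\Z^d$, a union $U$ of boxes and $A'\subset X'$ with the following properties, where $C=C(\Omega,R)$. The sets $\Sigma$ and $U$ do not depend on $X'$.
\begin{enumerate}
\item Each component of $\Sigma$ has at least $\ell$ sites. Both $|\Sigma|$ and the perimeter of $U$ are at most $C(K+1)L^{d-1}$.
\item Outside $C(K+1)L^{d-1/2}$ boxes, $A\cap Y=U\cap Y$ and $A'=U\cap X'$.
\item Every cut edge of $A'$ in $X'$ is a cut edge of $A$ in $X$, or has an endpoint in $(X'\setminus X)\cap B_z'$ for some $z\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of sites for which $B_z''$ meets $\partial A$ or the boundary of $L\Omega$. Then $|\Gamma|\le C(K+1)L^{d-1}$. Let $\mathcal B$ be the union of $\Gamma$ and the bad sites. For a good site $z\notin\Gamma$, the function $1_A$ is constant on the long points of $B_z'$, and we call its value $u(z)$. At the remaining sites outside $\mathcal B$, whose boxes $B_z''$ lie outside $L\Omega$, put $u=0$. Then $u$ takes equal values at adjacent sites.

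Take $\Sigma$ and $\tilde u$ from Lemma \ref{erase}, and let $U$ be the union of the boxes with $\tilde u=1$. By hypothesis $|\Sigma|\le2|\Gamma|$. Each boundary face of $U$ is a face of a box of $\Sigma$. This proves (1).

Let $x\in Y$ lie in a box at distance more than $\ell+2$ from $\Gamma\cup\Sigma$. Follow a path from $x$ until it reaches a box at distance more than $\ell$ from the first one. All points of this path are long, $1_A$ is constant on it, and $\tilde u$ is constant on its boxes. By Lemma \ref{erase}, one of these boxes is outside $\mathcal B$ and has $\tilde u=u$. Hence $1_A(x)=1_U(x)$. We have excluded at most $C\ell^d|\Gamma|$ boxes, as allowed in (2).

Put $O:=\bigcup_{z\in\Sigma}B_z$ and $O':=\bigcup_{z\in\Sigma}B_z'$. Let $J$ be the set of points joined to $X\cap O$ by a path in $X\cap O'$, and define
\[ A':=(A\cap J)\cup\big((U\cap X')\setminus J\big). \]
This set agrees with $U$ outside $O'$, which completes (2).

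For (3), take an edge $xy$ of $X'$ with no endpoint in $(X'\setminus X)\cap O'$. If both ends are in $J$, then $A'$ agrees with $A$ on them. If neither is, both are outside $O$, so $1_U(x)=1_U(y)$ and the edge is not cut. Suppose that $x\in J$ and $y\notin J$. Then $y\notin O'$, so $x$ is at distance at least $R-1$ from $O$ and is therefore long. Its site $z$ is outside $\Sigma$ and adjacent to $\Sigma$. By Lemma \ref{erase}, $1_A(x)=u(z)=\tilde u(z)=1_U(y)$, and again the edge is not cut.
\end{proof}

\begin{proof}[Proof of (H1) in model (a)]
\textbf{Step 1: compactness.}
Take $\Omega=D$, $L=1/r$ and $X=LX_n$. By (U), for a large fixed $R$, a site is bad for $\PP_\lambda$ with probability as small as we wish. The same then holds for $\PP_{nr^d}$ when $n$ is large. By Lemma \ref{animals}, the hypothesis of Lemma \ref{regular} fails for $\PP_{nr^d}\cap LD$ with probability smaller than any power of $1/n$. Conditioning on having $n$ points costs a factor $O(\sqrt n)$, so we may assume the hypothesis for $X$.

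Let $F_n(A_n)\le K$, and apply Lemma \ref{regular} to $LA_n$, noting that $b_v\le b_e$. By (1) and compactness in $BV$, the sets $L^{-1}U_n$ converge in $L^1(D)$ along a subsequence. The limit $E$ has Euclidean perimeter at most $C(K+1)$ in $D$. By (2), consequence (iii) of \eqref{layer}, and \eqref{boxes}, we have $A_n\to E$. We may also assume that $F_n(A_n;\cdot)$ converges weakly to some $\kappa$.

If $\bar\tau(\lambda)$ were zero, this bound and (H2) would give a uniform bound on the perimeter of all sets of finite perimeter. Hence $\bar\tau(\lambda)>0$.

\textbf{Step 2: passage to a Poisson process.}
Take $X'=\PP_{\lambda+\beta}\cap LD$ in Lemma \ref{regular}, with $\beta<1$ rational, and call the resulting set $A_n'$. Let $\hat N_z:=|\PP_{\lambda+1}\cap B_z''|$. Let $\xi_z$ indicate that $B_z'$ meets $\PP_{\lambda+\beta}\setminus\PP_{\lambda-\beta}$. We may assume that $\hat N_z\le\log L$ at the $O(L^d)$ relevant sites. By (3) and \eqref{sandwich}, for any $i_0$, the number of new cut edges is at most
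\[ \sum_{z\in\Sigma}\xi_z\hat N_z^2\le i_0^2\sum_{z\in\Sigma}\xi_z+\sum_{i_0<i\le\log L}i^2\,\#\{z\in\Sigma:\hat N_z\ge i\}. \]
If $i_0$ is large, then $\mathbb P(\hat N_z\ge i)\le i^{-4d}$ for $i>i_0$. Lemma \ref{animals} with $M=i^4$ then bounds the last sum by $C|\Sigma|/i_0$. For small $\beta$ it bounds $\sum_{z\in\Sigma}\xi_z$ by $C\beta^{1/d}|\Sigma|$. These estimates hold simultaneously for all possible $\Sigma$. So there are at most $\omega(\beta)L^{d-1}$ new cut edges, where $\omega(\beta)\to0$ as $\beta\to0$.

Let $\kappa'$ be a subsequential weak limit of $L^{1-d}b(A_n';L\,\cdot)$. Then $\kappa'$ is at most $\lambda^j\kappa$ plus a measure of mass $\omega(\beta)$. It therefore suffices to prove that
\begin{equation}\label{goal}
\kappa'\ge\bar\tau(\lambda)\,\Ha|_{\partial^*E\cap D}.
\end{equation}

\textbf{Step 3: localization.}
Fix a countable dense family of pairs $(Q,H)$ as in Section \ref{sec:limsup}, with $\overline Q\subset D$. Suppose that such a cube has side $s$ and that $|(E\triangle H)\cap Q|\le\eta^4s^d$, for a small rational $\eta$. By (2), for large $n$ the points of $(A_n'\triangle(X'\cap LH))\cap LQ$ occupy at most $C\eta^4(sL)^d$ boxes. By the law of large numbers, the sum of $\hat N_z^4$ over the boxes meeting $LQ$ is at most $C(sL)^d$. The Cauchy--Schwarz inequality shows that at most $C\eta^2(sL)^d$ edges meet these points.

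By averaging, there is a concentric cube $Q'$, of side between $(1-2\eta)s$ and $(1-\eta)s$, such that at most $C\eta(sL)^{d-1}$ of these edges cross the boundary of $LQ'$. The set equal to $A_n'$ in $LQ'$ and to $LH$ elsewhere is a competitor for $\Phi(\PP_{\lambda+\beta},LQ)$. Each of its cut edges is a cut edge of $A_n'$, or one of the crossing edges just counted, or a cut edge of $LH$ outside $LQ'$. By the law of large numbers, the last kind contribute at most $C\eta(sL)^{d-1}$ in $LQ$. Lemma \ref{flow} gives
\[ \kappa'(\overline Q)\ge(\bar\tau(\lambda+\beta)-C\eta)s^{d-1}\ge(\bar\tau(\lambda)-C\eta)s^{d-1}, \]
with $C$ independent of $Q$ and $\eta$.

For $x\in\partial^*E\cap D$, let $Q(x,s)$ be a cube of side $s$ centered at $x$, with a face normal to $\nu_E(x)$. By De Giorgi's theorem, $E$ differs in it from the tangent half-space by volume $o(s^d)$. Approximating $Q(x,s)$ from inside by cubes of our family, we get $\liminf_{s\to0}s^{1-d}\kappa'(Q(x,s))\ge\bar\tau(\lambda)$. At $\Ha$-almost every such $x$, this ratio converges to the density of $\kappa'$ with respect to $\Ha|_{\partial^*E}$. This proves \eqref{goal}.
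\end{proof}

The other models reduce to a computation on a full lattice.

\begin{lemma}\label{lattice}
Fix $0<\sigma\le1$. Let $A_L\subset\sigma\Z^d\cap L\Omega$, with points joined at distance at most $1$. Suppose that, as $L\to\infty$, the measures $(\sigma/L)^d\sum_{x\in A_L}\delta_{x/L}$ converge weakly to $1_E\,dx$, and that $\sigma^{jd}L^{1-d}b(A_L;L\,\cdot)$ converges weakly to a finite measure $\kappa'$. Then $\kappa'\ge\psi_\sigma(\nu_E)\Ha|_{\partial^*E}$ in $\Omega$, where
\[ \psi_\sigma(\nu)=\max_hh\cdot\nu\quad\text{(vertex case)},\qquad\psi_\sigma(\nu)=\sigma^d\sum_h(h\cdot\nu)_+\quad\text{(edge case)}, \]
and $h$ ranges over the vectors of $\sigma\Z^d$ of length at most $1$.
\end{lemma}

\begin{proof}
For $\zeta\in C_c^1(\Omega)$, summation by parts gives
\[ \sigma^dL^{1-d}\sum_x\zeta(x/L)\big(1_{A_L}(x+h)-1_{A_L}(x)\big)\to-\int_Eh\cdot\nabla\zeta\,dx. \]
Put mass $\sigma^dL^{1-d}$ at $x/L$ whenever $x\notin A_L$ and $x+h\in A_L$. Any weak limit of these measures dominates $h\cdot D1_E$, and hence its positive part. The measure $b_v$ dominates each of the underlying counting measures, and $b_e$ is their sum.
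\end{proof}

\begin{proof}[Proof of (H1) in models (b), (c) and (d)]
In (d), the union of the lattice cells of $A_n$ has bounded perimeter, which gives compactness. The liminf inequality is Lemma \ref{lattice} with $\sigma=1$.

In (b) and (c) we freeze the density and the radius on a ball, as in \cite{GT}. Assume that $F_n(A_n)$ is bounded and that $F_n(A_n;\cdot)$ converges weakly to $\kappa$. Take a ball $\Omega$ with $\overline\Omega\subset D$, and positive numbers satisfying
\[ \sigma<\tfrac12,\qquad \rho_1<\min_{\overline\Omega}\rho,\qquad g_1(1+\sigma\sqrt d)<\min_{\overline\Omega}g. \]
All these parameters are taken rational. Set $L=1/(g_1r)$ and $X'=\sigma\Z^d\cap L\Omega$. To $x\in X'$ associate the cell of side $\sigma/L$ centered at $x/L$. By (R), all sample points in the cells of two equal or adjacent points of $X'$ are joined in $G_n$.

Near $\overline\Omega$ the sample contains a Poisson process of intensity $n\rho_2$, for some $\rho_2>\rho_1$. Let $X\subset X'$ be the set of points whose cell contains at least $q:=\rho_1n(\sigma/L)^d$ points of this process. Since $q\to\infty$, the set $X$ is an independent site percolation with parameter tending to one. In particular $|X'\setminus Y|=o(L^d)$. Take $R=8$. If a site $z$ is bad, then $B_z''$ meets $X'\setminus X$. By Lemma \ref{animals}, the sites with the latter property form a fraction $o(1)$ of every connected set of at least $\ell$ sites.

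We next pass from $A_n$ to a set $A\subset X$. Let $\Omega_n$ be the union of the cells. In the vertex case, let $A$ consist of the points of $X$ whose cell meets $A_n$. The cells of $\partial A$ contain only points of $\partial A_n$, so $b_v(A)\le b_v(A_n;\Omega_n)/q$. In the cells of $A$, all points outside $A_n$ belong to $\partial A_n$.

In the edge case, let $f(x)$ be the fraction of the points in the cell of $x\in X$ that belong to $A_n$. The cells of adjacent $x,y\in X$ are joined by at least $q^2|f(x)-f(y)|$ cut edges. By averaging, some level set $A=\{f>t\}$ with $\sigma<t<1-\sigma$ satisfies
\[ b_e(A)\le\frac{b_e(A_n;\Omega_n)}{(1-2\sigma)q^2}. \]
A cell of $X$ with $N$ points contains $N^2f(1-f)$ cut edges, and $1_{A_n}$ differs from $1_A(x)$ at no more than $Nf(1-f)/\sigma$ of its points. There are thus at most $b_e(A_n)/(\sigma q)$ such points in total.

In both cases $b(A)=O(L^{d-1})$, and $1_{A_n}$ agrees with $1_A$ on the cells of $X$ apart from $O(nr)=o(n)$ points. Apply Lemma \ref{regular}. By (3), $b(A')\le b(A)+o(L^{d-1})$. By (1), (2), (iii) and \eqref{boxes}, along a subsequence $A_n$ and the rescaled sets $A'$ converge in $\Omega$ to the same set $E$. A diagonal argument over the balls gives $A_n\to E$ in $D$.

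Now apply Lemma \ref{lattice} to $A'$. Let $\sigma\to0$, so that $\psi_\sigma$ tends uniformly on the unit sphere to $1$ or to $\gamma_d$. Let $\rho_1$ and $g_1$ increase to the minima of $\rho$ and $g$ on $\overline\Omega$. We obtain, in the vertex and edge cases respectively,
\[ \kappa(\overline\Omega)\ge(\min\rho)(\min g)\,\Ha(\partial^*E\cap\Omega),\qquad \kappa(\overline\Omega)\ge\gamma_d(\min\rho)^2(\min g)^{d+1}\,\Ha(\partial^*E\cap\Omega). \]
By approximation from inside, these hold for every ball compactly contained in $D$. Differentiating along small balls centered on $\partial^*E$ gives $\kappa\ge P(E;\cdot)$. This completes the proofs of Theorems \ref{models} and \ref{main}.
\end{proof}

\appendix
\section{}

Here we prove the two lattice facts used in Section \ref{sec:liminf}. Adjacency is again taken in the maximum norm.

\begin{lemma}\label{erase}
Let $\mathcal B\subset\Z^d$ be finite, and let $u:\Z^d\setminus\mathcal B\to\{0,1\}$ take equal values at adjacent sites. Let $\Sigma$ be the union of the components of $\mathcal B$ of diameter greater than $\ell$. Then there is $\tilde u:\Z^d\setminus\Sigma\to\{0,1\}$, with equal values at adjacent sites, such that the set $\{z\notin\mathcal B:\tilde u(z)=u(z)\}$
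\begin{enumerate}
\item contains every site outside $\Sigma$ that is adjacent to $\Sigma$, and
\item meets every connected subset of $\Z^d\setminus\Sigma$ of diameter greater than $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a component of $\mathcal B$ of diameter at most $\ell$. Its \emph{hull} is the complement of the infinite nearest-neighbor component of $\Z^d\setminus\Lambda$, and has the same diameter as $\Lambda$. Its \emph{rim} consists of the sites outside the hull that are adjacent to the hull. A shortest nearest-neighbor path from a rim site to an adjacent site of the hull must meet $\Lambda$. So every rim site is adjacent to $\Lambda$, and the rim avoids $\mathcal B$. By a lemma of Kesten (see \cite{Tim}), this exterior boundary of a finite connected set is nearest-neighbor connected. Hence $u$ is constant on the rim. A component of $\mathcal B$ that meets the hull lies inside it, so $\Sigma$ avoids both hull and rim.

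Suppose that $\Lambda$ and $\Lambda'$ have distinct hulls, both maximal under inclusion. The union of the hull and rim of $\Lambda$ is nearest-neighbor connected and avoids $\Lambda'$. By maximality it lies outside the hull of $\Lambda'$. Define $\tilde u$ on each maximal hull as the value of $u$ on its rim, and let $\tilde u=u$ elsewhere. A site adjacent to $\Sigma$ lies in no hull, which gives (1). A connected set of diameter greater than $\ell$ that meets a maximal hull also meets its rim, which gives (2).
\end{proof}

The second fact is the lattice animal estimate of \cite{CGGK}, in the form we need.

\begin{lemma}\label{animals}
Let $\ell=L^{1/(2d)}$, and let $M\le\sqrt\ell$ be a positive integer. Let $(\xi_z)$ be $\{0,1\}$-valued variables that vanish outside a fixed set of $O(L^d)$ sites, are independent along each coset of $5\Z^d$, and satisfy $\mathbb P(\xi_z=1)\le M^{-d}$. With probability $1-O(L^de^{-\sqrt\ell})$, every finite connected set $\Lambda$ with $|\Lambda|\ge\ell$ satisfies $\sum_{z\in\Lambda}\xi_z\le C_0|\Lambda|/M$. The constant $C_0$ depends only on $d$.
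\end{lemma}

\begin{proof}
We may assume that $\Lambda$ meets the fixed set. Starting there, traverse $\Lambda$ by a walk of fewer than $2|\Lambda|$ steps. Every $M$ steps, record the block of side $M$ that contains the walker. This gives a sequence of $q=\lceil2|\Lambda|/M\rceil\ge\sqrt\ell$ blocks, consecutive ones being equal or adjacent. There are $O(L^d3^{dq})$ such sequences. The blocks and their neighbors form a set $V\supset\Lambda$ of at most $(3M)^dq$ sites.

H\"older's inequality over the cosets gives
\[ \mathbb E\exp\Big(5^{-d}\sum_{z\in V}\xi_z\Big)\le\exp\big((e-1)3^dq\big). \]
So for a suitable $C=C(d)$, the sum exceeds $Cq$ with probability at most $3^{-dq}e^{-q}$. Sum over the sequences and over $q$, and note that $q\le3|\Lambda|/M$.
\end{proof}

\end{document}
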